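# Policy gradient with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient descent on the state-space matrices of a dynamic controller in discrete-time linear quadratic Gaussian control with one input and one output. The cost is not coercive and has suboptimal critical points, but its invariance under changes of coordinates yields a conserved matrix. We prove that, for generic data, gradient descent with a small constant step size converges linearly to a global minimum whenever this matrix is initially small and positive definite. Every stabilizing controller of order at most that of the plant has such a realization. No regularization, projection, reconditioning or noise is used. The same theorem shows that gradient descent learns generic Kalman filters and generic stable linear systems.

**Contents.** 1 Introduction · 2 Background · 3 Conservation law · 4 Critical points · 5 Balanced gradient dynamics · 6 Global convergence · 7 Appendix

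## 1 Introduction

Policy gradient converges globally for the linear quadratic regulator [6]. Whether it does so under partial observation, that is, for linear quadratic Gaussian (LQG) control, is a central open question in policy optimization [10]. Here the variable is a dynamic controller $K=(A_K,B_K,C_K)$. Tang, Zheng and Li [19] show that minimal critical points are optimal, but also that there are suboptimal critical points and that the cost is not coercive. Later work gives a way to escape some saddle points [22] and a certificate of optimality [16]. Most recently, Zheng and Tang [23] rule out spurious local minima. These results do not determine where the iterates of gradient descent go.

The convergence guarantees we know of change the problem or the algorithm. Umenberger *et al.* [21] treat output estimation using a regularizer and reconditioning steps. Fallah *et al.* [5] replace the controller by a feedback on past inputs and outputs. For system identification, Hardt, Ma and Recht [7] use projections, and assume that the denominator of the system satisfies a positivity condition on a circle, possibly after overparametrization.

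We show that it suffices to choose the coordinates of the initial controller well. Our starting point is an idea of Josz [11]. When a function is invariant under a linear action, its subgradients are orthogonal to the orbits. This produces a quadratic conserved quantity with an exact update rule in discrete time, which he uses to detect instability. For changes of controller coordinates, this quantity is the *imbalance*
$$\mu(K)=A_KA_K^T-A_K^TA_K+B_KB_K^T-C_K^TC_K .$$
We use it to prove convergence, in three steps.

First, conservation of $\mu$ makes trajectories bounded, although the sublevel sets are not.

Second, $\mu\succ0$ forces controllability, and we show that controllable critical points of full order are optimal, whether or not they are observable.

Third, we show that trajectories with $\mu=0$ cannot converge to the boundary of the set of stabilizing controllers. This is the main difficulty, since the cost may remain finite there. Trajectories with small $\mu$ then keep a uniform stability margin.

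The outcome is Theorem 1. If $f$ is the excess cost and $\eta\le c$ is the step size, then gradient descent converges linearly to a global minimum provided that
$$2\eta f(K^0)\,I\prec\mu(K^0)\preceq cI .$$
The threshold $c>0$ depends only on the data and on the initial cost and stability margin. To our knowledge, this is the first global convergence theorem for unmodified gradient descent in the state-space parametrization that covers generic LQG problems, or generic systems in identification.

The result has limits. It concerns discrete time, one input and one output, generic data and exact gradients. The threshold $c$ is not explicit, so we obtain no complexity bound comparable to that of [7]. We do not settle the multivariable case.

Several ingredients are known. The matrix $\mu$ is a moment map [13, 14], familiar from norm-balanced realizations [8]. Its conservation in linear recurrent networks appears in [17]; see also [4]. Imbalance is known to help convergence in matrix factorization [20]. The zero count in Section 4.1 adapts a classical argument from identification [2, 18]. Following trajectories across critical values, as in Section 6, is in the spirit of [12].

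Section 2 gathers background material, and Section 3 derives the conservation law. Section 4 treats critical points and genericity. Section 5 analyzes balanced trajectories, and Section 6 proves the main theorem. The Appendix contains proofs of standard facts.

## 2 Background

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ for the operator norm. A matrix or polynomial is *stable* if its eigenvalues or roots lie in the open unit disk. For $E(z)=\sum_{j\ge0}h_jz^{-j-1}$, let $\|E\|^2=\sum_j|h_j|^2$.

### 2.1 Linear systems

The *data* are $A\in\mathbb R^{n\times n}$, $B,L\in\mathbb R^n$ and $C,F\in\mathbb R^{1\times n}$, such that
$$\chi_c=\det(z-A-BF)\quad\text{and}\quad\chi_f=\det(z-A+LC)$$
are stable. A *controller of order* $r\geq0$ is a triple $K=(A_K,B_K,C_K)\in\mathbb R^{r\times r}\times\mathbb R^r\times\mathbb R^{1\times r}$. It is *minimal* if it is controllable and observable, and *balanced* if $\mu(K)=0$. Its closed loop is
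$$\mathcal A=\begin{pmatrix}A&BC_K\\B_KC&A_K\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}L\\B_K\end{pmatrix},\qquad \mathcal C=\begin{pmatrix}-F&C_K\end{pmatrix}.$$
Let $\rho(K)$ be the spectral radius of $\mathcal A$. We call $K$ *stabilizing* if $\rho(K)<1$, and then set
$$f(K)=\|E_K\|^2,\qquad E_K(z)=\mathcal C(z-\mathcal A)^{-1}\mathcal B .$$
The function $f$ is rational in $K$. We minimize it over stabilizing controllers of order $n$. The minimum is $0$, attained at $K^*=(A+BF-LC,L,F)$.

**Example 1 (LQG control).** Let $x_{t+1}=Ax_t+Bu_t+w_t$ and $y_t=Cx_t+v_t$, with $(A,B,C)$ minimal and independent white noises of covariances $W\succ0$ and $V>0$. The controller $\xi_{t+1}=A_K\xi_t+B_Ky_t$, $u_t=C_K\xi_t$ has cost $J(K)=\lim_t\mathbb E[x_t^TQx_t+Ru_t^2]$, where $Q\succ0$ and $R>0$. Let $P$ and $\Sigma$ be the stabilizing solutions of the control and filtering Riccati equations [1], and set
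$$F=-(R+B^TPB)^{-1}B^TPA,\qquad L=A\Sigma C^T(V+C\Sigma C^T)^{-1}.$$
Completing the square shows that $J-\min J=(R+B^TPB)\,\mathbb E(u_t-F\hat x_t)^2$, where $\hat x$ is the Kalman predictor. The pair $(\hat x,\xi)$ obeys the closed loop above, driven by the innovations. Hence $J-\min J$ is a positive multiple of $f$.

**Example 2 (Output estimation).** Take $B=0$, $A$ stable, $F$ arbitrary, and $L$ as in Example 1. Then $f$ is proportional to the excess mean square error of $u_t$ as a predictor of $Fx_t$.

**Example 3 (System identification).** Take $B=0$, $C=0$ and $A$ stable. Then
$$f(K)=\|C_K(z-A_K)^{-1}B_K-F(z-A)^{-1}L\|^2,$$
which is the stationary mean square error under a white input.

### 2.2 Semi-algebraic geometry

We use the usual properties of the dimension of semi-algebraic sets [3]. In particular, a null semi-algebraic set has a null closure. Also, if the image of a semi-algebraic map has dimension at most $i$ and its fibers have dimension at most $j$, then its domain has dimension at most $i+j$.

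We also need Kurdyka's inequality [15, Theorem 1]. Let $h>0$ be a $C^1$ semi-algebraic function on a bounded open set. Then there are $\epsilon>0$ and a positive increasing $C^1$ function $\varphi$ on $(0,\epsilon)$ such that $\varphi'(h)|\nabla h|\ge1$ wherever $h<\epsilon$.

Apply this to $\pm(f-s)$ for each $s\in[0,f_0]$, and use compactness of the interval. For each bounded open semi-algebraic set $U$ of stabilizing controllers, we obtain an integrable function $\ell$ on $[0,f_0]$ such that
$$\ell(f(K))\,|\nabla f(K)|\ge1\tag{1}$$
whenever $K\in U$ and $f(K)\in[0,f_0]$ lies outside a fixed finite set.

### 2.3 Useful facts

Define polynomials by
$$\alpha=\det(z-A),\quad \frac\beta\alpha=C(z-A)^{-1}B,\qquad a=\det(z-A_K),\quad \frac ba=C_K(z-A_K)^{-1}B_K .$$
The controller $K$ is minimal if and only if $a$ and $b$ are coprime. Let $(a^*,b^*)$ be the polynomials of $K^*$, and put
$$\chi=a\alpha-b\beta,\qquad \chi^*=a^*\alpha-b^*\beta,\qquad N=a^*b-ab^* .$$
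Expanding gives
$$\chi^*a=\chi a^*+N\beta,\qquad \chi^*b=\chi b^*+N\alpha.\tag{2}$$

**Fact 1.** *We have $\det(z-\mathcal A)=\chi$, $\chi^*=\chi_c\chi_f$ and $E_K=N/\chi$. The map $K\mapsto(a,b)$, with $a$ monic of degree $r$ and $\deg b<r$, is a submersion at every controllable $K$.*

The next fact holds for real or complex triples with any number of inputs and outputs, with adjoints in the definition of $\mu$.

**Fact 2.** *If $\mu(K)\succ0$, then $K$ is controllable. If $\mu(K)=0$, then in suitable orthonormal coordinates $K=K_{\min}\oplus(D,0,0)$, with $K_{\min}$ minimal and $D$ normal. In particular, a balanced triple with zero transfer function has $B_K=0$ and $C_K=0$.*

Invertible matrices act by $T\cdot K=(TA_KT^{-1},TB_K,C_KT^{-1})$. This action preserves $f$, $\rho$, $a$ and $b$. The following is a case of King's theorem [14].

**Fact 3.** *If $K$ is controllable and $c>0$, then $T\mapsto|T\cdot K|^2-2c\log|\det T|$ attains its minimum, and $\mu(T\cdot K)=cI$ at any minimizer.*

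**Fact 4** (Henrici [9]). *If $D\in\mathbb C^{k\times k}$ has eigenvalues $\lambda_i$, then $|D|^2-\sum_i|\lambda_i|^2\le\sqrt{(k^3-k)/12}\;|DD^*-D^*D|$.*

**Fact 5.** *Let $(A_\circ,B_\circ,C_\circ)$ have one input and one output, with $A_\circ$ stable and invertible. Put*
$$h_j=C_\circ A_\circ^jB_\circ,\qquad g=\sum_{j\geq0}h_j^2,\qquad p=\sum_{j\geq0}(j+1)h_j^2,\qquad \psi=-\log|\det A_\circ| .$$
*Then $g\le2\psi p$, and $|h_j|\le2\psi\sqrt p$ for all $j$.*

## 3 Conservation law

We begin by specializing [11, Corollary 1].

**Lemma 1.** *If $K$ is stabilizing, then for all $t\in\mathbb R$,*
$$\mu(K-t\nabla f(K))=\mu(K)+t^2\mu(\nabla f(K)).$$
*In particular, $\mu$ is constant along solutions of $\dot K=-\nabla f(K)$. Moreover, $\|\mu(K')\|_{\rm op}\le|K'|^2$ for every triple $K'$.*

*Proof.* For a symmetric matrix $S$, let $X_S(K)=(SA_K-A_KS,SB_K,-C_KS)$. The linear map $X_S$ is self-adjoint, and $\langle\mu(K),S\rangle=\langle K,X_S(K)\rangle$. Since $X_S(K)$ is tangent to the orbit of $K$, it is orthogonal to $\nabla f(K)$. Thus the term linear in $t$ vanishes. Finally, $\mu(K')$ is a difference of two positive semidefinite matrices, each of norm at most $|K'|^2$. ∎

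The imbalance controls the directions in which the cost fails to be coercive.

**Lemma 2.** *Let $K^j$ be stabilizing controllers of order $n$ with $f(K^j)$ bounded.*

1. *If $\mu(K^j)$ is bounded, then $K^j$ is bounded.*
2. *If $K^j\to\bar K$, then any minimal realization of the transfer function of $\bar K$ is stabilizing.*

*Proof.* (1) The polynomials $\chi$ are monic and stable, so their coefficients are bounded. So are those of $N=E_K\chi$, by taking $L^2$ norms on the unit circle. By (2), the coefficients of $a$ and $b$ are bounded as well.

Suppose that $|K^j|\to\infty$ and $K^j/|K^j|\to\hat K$ along a subsequence. By homogeneity, $\hat K$ is balanced and its polynomials are $(z^n,0)$. By Fact 2, $\hat K=(D,0,0)$ with $D$ normal and nilpotent. Hence $\hat K=0$, contradicting $|\hat K|=1$.

(2) Let $a,b,\chi,N$ refer to the minimal realization. The roots of $\chi$ lie in the closed unit disk. By Fatou's lemma, $\|N/\chi\|<\infty$. A root of $\chi$ on the unit circle would therefore be a root of $N$. By (2), it would be a common root of $a$ and $b$, which is impossible. ∎

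## 4 Critical points

### 4.1 Counting zeros

Let $a,b$ be the polynomials of a minimal stabilizing controller of order $r\le n$. Put
$$\tilde\chi(z)=z^{n+r}\chi(1/z),\qquad \tilde N(z)=z^{n+r-1}N(1/z).$$
Since $\chi$ and $\tilde\chi$ are coprime, there are unique polynomials $\nu,\omega$ with
$$\tilde N\chi^*=\nu\chi^2+\omega\tilde\chi,\qquad \deg\omega<2(n+r).\tag{3}$$
Consider a strictly proper function of the form $\delta E=\chi^*\pi/(\chi^2d)$, where $\pi$ and $d$ are polynomials and the roots of $d$ lie in the closed unit disk. Write $\langle N/\chi,\delta E\rangle$ for the sum of the products of their coefficients at infinity. For small $\epsilon>0$,
$$\langle N/\chi,\delta E\rangle=\frac1{2\pi i}\oint_{|z|=1+\epsilon}\frac{\tilde N}{\tilde\chi}\,\delta E\,dz=\frac1{2\pi i}\oint_{|z|=1+\epsilon}\Big(\frac\nu{\tilde\chi}+\frac\omega{\chi^2}\Big)\frac\pi d\,dz.\tag{4}$$
(The symbol $\pi$ in $2\pi i$ has its usual meaning.) If $\deg\omega<2n$ and $\deg\pi<2r+\deg d$, then the term containing $\omega$ contributes nothing. Indeed, it is $O(z^{-2})$ and has no pole outside the contour.

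**Lemma 3.** *Let $K$ be a controllable critical point of $f$ of order $q\le n$. Write its polynomials as $(d\,a,d\,b)$, with $a,b$ coprime and $a$ monic of degree $r$. Then*
$$\deg\omega<2n,\qquad \deg\nu<n-r,\qquad d\ \text{divides}\ \nu .$$

*Proof.* By Fact 1, we may vary the polynomials of $K$ by arbitrary $\delta a,\delta b$ of degree less than $q$. Differentiating $E_K$ gives
$$\delta E=\frac{\chi^*\pi}{\chi^2d},\qquad \pi=a\,\delta b-b\,\delta a .$$
As $a$ and $b$ are coprime, $\pi$ ranges over all polynomials of degree less than $q+r=2r+\deg d$. Hence (4) vanishes for all such $\pi$.

Taking $\pi=z^jd$ with $0\le j<2r$ shows that $\omega/\chi^2=O(z^{-2r-1})$ at infinity. This means $\deg\omega<2n$, and then (3) gives $\deg\nu<n-r$.

The term containing $\omega$ now drops out of (4). Thus $\oint\nu\pi/(\tilde\chi d)\,dz=0$ whenever $\deg\pi<\deg d$. It follows that $\nu/(\tilde\chi d)$ has no pole at the roots of $d$. ∎

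**Proposition 1.** *Every controllable critical point of $f$ of order $n$ is a global minimum.*

*Proof.* Here $\deg d=n-r>\deg\nu$, so $\nu=0$. By (3), $\chi^*$ divides $\omega\tilde\chi$, hence $\omega$. Since $\deg\omega<2n=\deg\chi^*$, we get $\omega=0$ and $N=0$. ∎

### 4.2 Nondegeneracy

**Definition 1.** The data are *nondegenerate* if $a^*$ and $b^*$ are coprime and if, for every minimal critical point of $f$ of order $r<n$, the polynomial $\nu$ has no root on the unit circle.

When $A$ is stable, the controller of order $0$ counts as a minimal critical point.

**Proposition 2.** *In each of Examples 1–3, the data are nondegenerate for all instances in an open dense set of full measure.*

*Proof.* The degenerate instances form a semi-algebraic set, so it suffices to show that it is null. We first count dimensions in the space of polynomials.

Fix $r<n$. Let $Z$ be the set of tuples $(\alpha,\beta,a^*,b^*,a,b)$ such that $\chi$ and $\chi^*$ are stable, $\deg\omega<2n$, $\deg\nu<n-r$, and $\nu$ vanishes somewhere on the unit circle. By Lemma 3, every violation of the second condition in Definition 1 comes from such a set. We make two observations.

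- The polynomial $\nu$ ranges over a set of dimension at most $n-r-1$.
- The triple $(\chi,\chi^*,\nu)$ determines $N$. Indeed, (3) determines $\omega$ modulo $\chi^*$, and $\deg\omega<\deg\chi^*$.

*Example 1.* We may discard the null set of $(\alpha,\beta,a^*,b^*)\in\mathbb R^{4n}$ on which $a^*$ has a common root with $b^*$ or with $\beta$. Consider the part of $Z$ where $\deg\gcd(\chi,\chi^*)=j$. Its image under $(\chi,\chi^*,\nu)$ has dimension at most
$$(3n+r-j)+(n-r-1)=4n-1-j .$$
We claim that the fibers have dimension at most $j$.

Within a fiber, $(a,a^*,\beta)$ determines the rest. Indeed, $a^*\alpha-b^*\beta=\chi^*$ determines $(\alpha,b^*)$ by coprimality, and then $a\alpha-b\beta=\chi$ determines $b$.

Fix a point of the fiber. By (2), the triple $(a,a^*,\beta)$ of any other point differs from it by a solution of
$$\chi^*x_1=\chi x_2+Nx_3,\qquad \deg x_1<r,\quad \deg x_2<n,\quad \deg x_3<n .$$
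The linear map $(x_1,x_2,x_3)\mapsto a^*x_3-\beta x_2$ is injective on these solutions, again by coprimality. By (2),
$$\chi\,(a^*x_3-\beta x_2)=\chi^*(ax_3-\beta x_1).$$
Its values are therefore multiples of $\chi^*/\gcd(\chi,\chi^*)$ of degree less than $2n$. These form a space of dimension $j$, which proves the claim. Hence the degenerate quadruples form a null subset of $\mathbb R^{4n}$.

It remains to check that the map from instances to $(\alpha,\beta,a^*,b^*)$ is a submersion almost everywhere. The map $(A,B,C)\mapsto(\alpha,\beta)$ is one by Fact 1. Now fix $(A,B,C)$ with $A$ invertible, and fix $R$ and $V$. Then:

- $Q\mapsto P$ is a local diffeomorphism, since $\delta Q=\delta P-(A+BF)^T\delta P(A+BF)$.
- $P\mapsto F$ is a submersion, since $y\mapsto y/(R+B^Ty)$ is a local diffeomorphism at $y=PB$.
- $F\mapsto\chi_c$ is an affine bijection, by pole placement.

Dually, $W\mapsto\chi_f$ is a submersion. Thus $\chi_c$ and $\chi_f$ are coprime almost everywhere, and there $(Q,W)\mapsto\chi^*$ is a submersion. Finally, $(a^*,b^*)\mapsto\chi^*$ is an affine bijection because $\alpha$ and $\beta$ are coprime.

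*Examples 2 and 3.* Here $\beta=0$. Fix $\alpha$ in Example 2, and note that $\alpha=a^*$ in Example 3. On the part of $Z$ where $\deg\gcd(a,a^*)=j$, the triple $(a,a^*,\nu)$ ranges over a set of dimension at most $2n-1-j$. It determines $\chi$, $\chi^*$ and hence $N$. The solutions $(b,b^*)$ of $a^*b-ab^*=N$ form an affine space of dimension at most $j$. So the degenerate pairs $(a^*,b^*)\in\mathbb R^{2n}$ form a null set.

In Example 3, we conclude by Fact 1. In Example 2, for almost every $(A,C)$, the map $W\mapsto a^*=\chi_f$ is a submersion as above. The map $F\mapsto b^*$ is a linear bijection whenever $(A,L)$ is controllable, which holds for almost every $W$. ∎

## 5 Balanced gradient dynamics

The goal of this section is the following statement.

**Proposition 3.** *Suppose that the data are nondegenerate. Let $K(t)$, $0\le t<t_{\max}\le\infty$, be a solution of $\dot K=-\nabla f(K)$ consisting of balanced stabilizing controllers of order $n$. If $K(t)\to\bar K$ as $t\to t_{\max}$, then $\bar K$ is stabilizing.*

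Throughout the section, we suppose that $\bar K$ is not stabilizing. By Fact 2 and Lemma 2, after an orthogonal change of coordinates,
$$\bar K=\bar K_1\oplus(\bar D,0,0),\qquad \bar K_1=K_{\min}\oplus(D',0,0).$$
Here $\bar D$ is an orthogonal matrix of size $k\ge1$, the controller $\bar K_1$ is stabilizing, and $K_{\min}$ is minimal of order $r\le n-k$. The polynomials $a,b,\chi,N,\nu,\omega$ refer to $K_{\min}$. For an eigenvalue $\lambda$ of $\bar D$, let $\Pi_\lambda$ be the orthogonal projection onto its complex eigenspace. Asymptotic notation refers to $K\to\bar K$, and $M,M_1,M_2$ denote positive constants.

### 5.1 Modes near the unit circle

For $K$ near $\bar K$, write
$$A_K=\begin{pmatrix}A_1&A_{12}\\A_{21}&D\end{pmatrix},\qquad B_K=\begin{pmatrix}B_1\\B_2\end{pmatrix},\qquad C_K=\begin{pmatrix}C_1&C_2\end{pmatrix}.$$
We use the coordinates $K=(K_1,D,\zeta)$, where $K_1=(A_1,B_1,C_1)$ and $\zeta$ consists of the couplings
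$$\zeta_{\rm in}=\begin{pmatrix}B_2&A_{21}\end{pmatrix},\qquad \zeta_{\rm out}=\begin{pmatrix}C_2\\A_{12}\end{pmatrix}.$$
Let $(\mathcal A_1,\mathcal B_1,\mathcal C_1)$ be the closed loop of $K_1$. With $\mathbf B=\operatorname{diag}(B,I)$, $\mathbf C=\operatorname{diag}(C,I)$ and $e_1$ the first basis vector,
$$\mathcal A=\begin{pmatrix}\mathcal A_1&\mathbf B\zeta_{\rm out}\\\zeta_{\rm in}\mathbf C&D\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}\mathcal B_1\\\zeta_{\rm in}e_1\end{pmatrix},\qquad \mathcal C=\begin{pmatrix}\mathcal C_1&e_1^T\zeta_{\rm out}\end{pmatrix}.$$

Define
$$\tau(z)=e_1+\mathbf C(z-\bar{\mathcal A}_1)^{-1}\bar{\mathcal B}_1,\qquad \tau'(z)=e_1^T+\bar{\mathcal C}_1(z-\bar{\mathcal A}_1)^{-1}\mathbf B .$$
The column $\tau$ is the closed-loop response of the input and state of $\bar K_1$. The proof of Fact 1 and its transpose give
$$\tau=\frac{\chi_f}{\chi}\begin{pmatrix}a\\a\,(z-\bar A_1)^{-1}\bar B_1\end{pmatrix},\qquad \tau'=\frac{\chi_c}{\chi}\begin{pmatrix}a&a\,\bar C_1(z-\bar A_1)^{-1}\end{pmatrix}.\tag{5}$$
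The two vectors in (5) are polynomial of degree at most $r$. They never vanish, since $a$ and $b$ are coprime.

Because $\bar K_1$ is stabilizing, the matrices $(\bar B_1\ \ \bar A_1-\lambda)$ and $\binom{\bar C_1}{\bar A_1-\lambda}$ have full rank when $|\lambda|=1$. Hence $\tau_\lambda:=\tau(\lambda)$ spans the kernel of the first, and $\tau'_\lambda:=\tau'(\lambda)$ spans the left kernel of the second.

Let $\Pi$ be the spectral projection of $\mathcal A$ for its $k$ eigenvalues near the unit circle. Its range is spanned by the columns of $\binom YI$, where $Y=O(|\zeta|)$ is analytic in $K$. Using the orthonormal basis $\mathcal V=\binom YI(I+Y^TY)^{-1/2}$, define the analytic map
$$w=(A_\circ,B_\circ,C_\circ)=(\mathcal V^T\mathcal A\mathcal V,\ \mathcal V^T\Pi\mathcal B,\ \mathcal C\mathcal V),\qquad \sigma^2=|B_\circ|^2+|C_\circ|^2 .$$
Solving the equations of the right and left invariant subspaces to first order gives
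$$A_\circ=D+O(|\zeta|^2),\qquad \Pi_\lambda B_\circ=\Pi_\lambda\zeta_{\rm in}\tau_\lambda+o(|\zeta|),\qquad C_\circ\Pi_\lambda=\tau'_\lambda\zeta_{\rm out}\Pi_\lambda+o(|\zeta|).\tag{6}$$
For instance, $\mathcal A_1Y+\mathbf B\zeta_{\rm out}=YD+O(|\zeta|^3)$ yields $Y\Pi_\lambda=(\lambda-\bar{\mathcal A}_1)^{-1}\mathbf B\zeta_{\rm out}\Pi_\lambda+o(|\zeta|)$.

By (6), $w$ is a submersion at $\bar K$. Thus, for any function of $w$, the gradients with respect to $K$ and to $w$ have comparable norms.

An orthogonal change of coordinates of $K$ close to the identity induces an orthogonal change of coordinates of $w$. All the functions of $w$ used below are invariant under such changes, and so are the inner products of their gradients. We may therefore evaluate them at a convenient representative.

**Lemma 4.** *Every balanced $K$ near $\bar K$ is carried, by an orthogonal matrix tending to $I$ as $K\to\bar K$, to a balanced controller at which*
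$$\Pi_\lambda\zeta_{\rm in}=\frac{\Pi_\lambda B_\circ\tau_\lambda^*}{|\tau_\lambda|^2}+o(|\zeta|),\qquad \zeta_{\rm out}\Pi_\lambda=\frac{(\tau_\lambda')^*C_\circ\Pi_\lambda}{|\tau'_\lambda|^2}+o(|\zeta|).\tag{7}$$
*At such a controller, which we call aligned, $\sigma$ and $|\zeta|$ are comparable.*

*Proof.* The lower left block of $\mu(K)$ is $\Omega_{\rm in}-\Omega_{\rm out}$, where
$$\Omega_{\rm in}=B_2B_1^T+A_{21}A_1^T-D^TA_{21},\qquad \Omega_{\rm out}=C_2^TC_1+A_{12}^TA_1-DA_{12}^T .$$
Act on $\bar K$ by $\exp\begin{pmatrix}0&-X^T\\X&0\end{pmatrix}$. To first order, $\zeta_{\rm in}$ changes by $\iota(X)=(X\bar B_1\ \ X\bar A_1-\bar DX)$, and $\Omega_{\rm in}$ changes by $\iota^*\iota(X)$.

The map $\iota$ is injective, since $\Pi_\lambda\iota(X)=\Pi_\lambda X(\bar B_1\ \ \bar A_1-\lambda)$. By the implicit function theorem, we can rotate $K$ so that $\Omega_{\rm in}=0$. Balancedness then gives $\Omega_{\rm out}=0$.

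Since $\bar D^T\Pi_\lambda=\Pi_\lambda\bar D^T=\bar\lambda\Pi_\lambda$, these two equations imply
$$\Pi_\lambda\zeta_{\rm in}\begin{pmatrix}\bar B_1&\bar A_1-\lambda\end{pmatrix}^*=o(|\zeta|),\qquad \begin{pmatrix}\bar C_1\\\bar A_1-\lambda\end{pmatrix}^*\zeta_{\rm out}\Pi_\lambda=o(|\zeta|).$$
Up to $o(|\zeta|)$, the rows of $\Pi_\lambda\zeta_{\rm in}$ are thus multiples of $\tau_\lambda^*$, and the columns of $\zeta_{\rm out}\Pi_\lambda$ are multiples of $(\tau'_\lambda)^*$. Together with (6), this gives (7). Comparability follows from (6) and (7). ∎

From now on, estimates are made at aligned stabilizing controllers. For a tangent vector $v=(v_1,v_D,v_\zeta)$, we have
$$\mathrm dw(v)=(v_D,0,0)+O(\sigma|v|+|v_\zeta|).\tag{8}$$
The lower right block of the equation $\mu(K)=0$ reads
$$DD^T-D^TD+\zeta_{\rm in}\zeta_{\rm in}^T-\zeta_{\rm out}^T\zeta_{\rm out}=0.\tag{9}$$

### 5.2 Differential inequalities

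Let $h_j,g,p,\psi$ be associated with $w$ as in Fact 5. Split $E_K=E_s+E_\circ$, where $E_\circ=C_\circ(z-A_\circ)^{-1}B_\circ$. Then
$$f=f_s+g,\qquad f_s=\|E_s\|^2+2\langle E_s,E_\circ\rangle .$$
The coefficients of $E_s$ decay at a uniform geometric rate, so $f_s$ extends analytically to a full neighborhood of $\bar K$. It equals $f(K_1)$ when $\zeta=0$. It is even in $\zeta$, by invariance under $\operatorname{diag}(I,-I)$. Consequently,
$$\nabla f_s=\big(\nabla f(K_1)+O(\sigma^2),\ O(\sigma^2),\ O(\sigma)\big).\tag{10}$$

By (6) and (9), $A_\circ A_\circ^T-A_\circ^TA_\circ=O(\sigma^2)$. The eigenvalues $\lambda_i$ of $A_\circ$ lie just inside the unit circle, so $k-\sum_i|\lambda_i|^2\ge\psi$. By Fact 4, we can fix $\kappa>0$ such that
$$\Psi:=k-|A_\circ|^2+\kappa\sigma^2\ \ge\ \psi+\sigma^2\ >0.\tag{11}$$
Note that $\Psi\to0$ as $K\to\bar K$.

**Lemma 5.** *Along the trajectory, for $t$ close to $t_{\max}$,*
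$$\dot\Psi\ge3p-M\sigma|\nabla g|-M\sigma^2,\qquad \dot g\le-\tfrac12|\nabla g|^2+M\sigma^2 .$$

*Proof.* The analytic function $\Psi$ equals $k-|D|^2+O(|\zeta|^2)$. Hence
$$\nabla\Psi=\big(O(\sigma^2),\ -2D+O(\sigma^2),\ O(\sigma)\big).$$
By (10), $\langle\nabla\Psi,\nabla f_s\rangle=O(\sigma^2)$. By (8), $\mathrm dw(\nabla\Psi)=(-2A_\circ,0,0)+O(\sigma)$. The derivative of $g$ in the direction $(A_\circ,0,0)$ is $2\sum_jjh_j^2=2(p-g)$. Therefore
$$\langle\nabla\Psi,\nabla g\rangle=-4(p-g)+O(\sigma|\nabla g|).$$
Since $g\le2\psi p\le p/4$ near $\bar K$, the first inequality follows.

By (8) and (10), $\mathrm dw(\nabla f_s)=O(\sigma)$. So $\dot g=-|\nabla g|^2+O(\sigma|\nabla g|)$, which gives the second inequality. ∎

These inequalities exclude a finite $t_{\max}$. For $t_{\max}=\infty$ we need a finer estimate, which is where nondegeneracy enters.

**Lemma 6.** *Suppose that $\nabla f(\bar K_1)=0$. There is a real polynomial $\phi$ such that $H=C_\circ\phi(A_\circ)B_\circ$ and $G=g+H$ satisfy*
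$$\langle\nabla G,\nabla f\rangle\ge\tfrac12|\nabla G|^2-o(\sigma^2),\tag{12}$$
$$\sigma^2=O\big(|\nabla G|^2+g\big).\tag{13}$$

*Proof.* The controller $K_{\min}$ is a critical point of order $r<n$. So $\deg\omega<2n$ by Lemma 3, and $\nu$ has no root on the unit circle. Choose a real polynomial $\phi$ that agrees with $2\nu\chi^2/(\tilde\chi\chi^*)$ at the eigenvalues of $\bar D$. These values are nonzero.

*Proof of (12).* Fix $(K_1,D)=(\bar K_1,\bar D)$. By the Schur complement formula, the term of $E_K$ quadratic in $\zeta$ is
$$\delta E=\tau'(z)\,\zeta_{\rm out}(z-\bar D)^{-1}\zeta_{\rm in}\,\tau(z).$$
By (5), $\delta E=\chi^*\pi/(\chi^2d)$, with $d=\det(z-\bar D)$ and $\deg\pi<2r+k$. The quadratic term of $f_s$ is $2\langle N/\chi,\delta E\rangle$. By (4) and the residue theorem, it equals
$$\sum_\lambda\phi(\lambda)\,\tau'_\lambda\zeta_{\rm out}\Pi_\lambda\zeta_{\rm in}\tau_\lambda .$$
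By (6), this is also the quadratic term of $H$.

Thus $f_s-H-f(K_1)$ is analytic, is $O(|\zeta|^2)$, and has zero Hessian in $\zeta$ at $\bar K$. As $\nabla f(\bar K_1)=0$, we obtain
$$\nabla(f_s-H)=\big(o(1),\ O(\sigma^2),\ o(\sigma)\big).$$
By (8), its image under $\mathrm dw$ is $o(\sigma)$. Since $f=G+(f_s-H)$, we get $\langle\nabla G,\nabla f\rangle=|\nabla G|^2+o(\sigma)|\nabla G|$, and (12) follows.

*Proof of (13).* Suppose not. Then there is a sequence of aligned stabilizing controllers tending to $\bar K$ with
$$\sigma>0,\qquad |\nabla G|=o(\sigma),\qquad g=o(\sigma^2).$$
We pass to subsequences freely. The plan is to find a direction of size $O(\sigma)$ along which $G$ has a derivative of exact order $\sigma^2$.

Put $D$ in upper triangular form in a complex orthonormal basis, with diagonal entries $\lambda_1,\dots,\lambda_k$. We may assume that these bases converge. By (9) and Fact 4, the entries above the diagonal are $O(\sigma)$.

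We may also assume that each ratio $|\lambda_i-\lambda_l|/\sigma$ either stays bounded or tends to infinity. Group the indices into *clusters* accordingly. For $i<l$, the entry $(i,l)$ of (9) gives
$$D_{il}(\bar\lambda_l-\bar\lambda_i)=O(\sigma^2).$$
Hence $D_{il}=o(\sigma)$ when $i$ and $l$ lie in different clusters.

Since $|\zeta|$ is comparable to $\sigma$, some cluster $\mathcal I$ carries a part of $\zeta$ comparable to $\sigma$. Fix $i\in\mathcal I$. Restricting rows and columns to $\mathcal I$, we may assume that
$$\sigma^{-1}\big(D-\lambda_i,\ \zeta_{\rm in},\ \zeta_{\rm out},\ B_\circ,\ C_\circ\big)\ \longrightarrow\ \big(\hat D,\ \hat\zeta_{\rm in},\ \hat\zeta_{\rm out},\ \hat B,\ \hat C\big).$$
By (9), the triple $(\hat D,\hat\zeta_{\rm in},\hat\zeta_{\rm out})$ is balanced. As $(\hat\zeta_{\rm in},\hat\zeta_{\rm out})\ne0$, its transfer function is not identically zero, by Fact 2.

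The limiting basis vectors indexed by $\mathcal I$ are eigenvectors of $\bar D$ for the eigenvalue $\lambda=\lim\lambda_i$. By (7), $\hat\zeta_{\rm in}=\hat B\tau_\lambda^*/|\tau_\lambda|^2$ and $\hat\zeta_{\rm out}=(\tau'_\lambda)^*\hat C/|\tau'_\lambda|^2$. Hence $\hat C(u-\hat D)^{-1}\hat B$ is not identically zero in $u$.

Assume that $(|\lambda_i|-1)/\sigma$ has a limit in $[-\infty,\infty]$. Take $u=s\lambda$, with $s>0$ fixed and large enough that:

- $u-\hat D$ is invertible and $\hat C(u-\hat D)^{-1}\hat B\ne0$;
- the point $z_0=\lambda_i+\sigma u$ eventually satisfies $\big||z_0|-1\big|\ge\sigma$.

The second condition can be met because $(|z_0|-1)/\sigma$ tends to $s+\lim(|\lambda_i|-1)/\sigma$.

Let $\mathcal R=\sigma(z_0-A_\circ)^{-1}$. Since $A_\circ=D+O(\sigma^2)$, this matrix converges to $(u-\hat D)^{-1}$ on the cluster $\mathcal I$ and to zero elsewhere. Consider the direction $v=(0,0,C_\circ\mathcal R)$ in the space of $w$, extending differentials complex-linearly. Its norm is $O(\sigma)$, so $\mathrm dG(v)=o(\sigma^2)$. On the other hand,
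$$\mathrm dH(v)=C_\circ\mathcal R\,\phi(A_\circ)B_\circ=\sigma^2\big(\phi(\lambda)\,\hat C(u-\hat D)^{-1}\hat B+o(1)\big).$$
To reach a contradiction, it remains to show that $\mathrm dg(v)=o(\sigma^2)$.

We have $|\mathrm dg(v)|\le2\sqrt g\,\|E_v\|$, where, by the resolvent identity,
$$E_v(z)=C_\circ\mathcal R(z-A_\circ)^{-1}B_\circ=\sigma\,\frac{E_\circ(z)-E_\circ(z_0)}{z_0-z}.$$
Here $E_\circ(z_0)=C_\circ\mathcal RB_\circ/\sigma=O(\sigma)$. On the unit circle, $|z_0-z|\ge\sigma$, and the mean of $|z_0-z|^{-2}$ is $|1-|z_0|^2|^{-1}\le1/\sigma$. Thus $\|E_v\|\le\sqrt g+O(\sigma^{3/2})=o(\sigma)$, and indeed $\mathrm dg(v)=o(\sigma^2)$. ∎

### 5.3 Proof of Proposition 3

*Finite time.* Let $\Phi=2\log\Psi-\log(\Psi+g)$. The coefficient of $\dot\Psi$ in $\dot\Phi$ lies between $1/\Psi$ and $2/\Psi$. By Lemma 5 and $\sigma^2\le\Psi$,
$$\begin{aligned}\dot\Phi&\ge\frac{3p}\Psi-\frac{2M|\nabla g|}{\sqrt\Psi}+\frac{|\nabla g|^2}{2(\Psi+g)}-3M\\&\ge\frac{3p-2M^2g}{\Psi}-2M^2-3M .\end{aligned}$$
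Since $g\le2\psi p$ and $\psi\to0$, the derivative $\dot\Phi$ is bounded below near $t_{\max}$. But $\Phi\le\log\Psi\to-\infty$. Hence $t_{\max}=\infty$.

*Infinite time.* Since $\int_0^\infty|\nabla f|^2dt<\infty$, there are times $t_j\to\infty$ at which $\nabla f\to0$. At these times, $\nabla g=\nabla f-\nabla f_s$ is bounded. This has two consequences.

- By (8), the $K_1$-component of $\nabla g$ is $O(\sigma|\nabla g|)$, which tends to $0$. By (10), $\nabla f(\bar K_1)=0$, so Lemma 6 applies.
- The directional derivative $2(p-g)$ is bounded. By Fact 5, $p$ is bounded and $g\to0$ at these times.

We have $|\nabla g|\le|\nabla G|+O(\sigma)$. Combining Lemma 5, (12) and (13), we obtain for large $t$
$$\dot\Psi\ge3p-M_1\big(|\nabla G|^2+g\big),\qquad \dot G\le-\tfrac14|\nabla G|^2+g .$$
So $\Xi=\Psi-4M_1G$ satisfies
$$\dot\Xi\ge3p-5M_1g\ge2p$$
for large $t$. Since $\Xi(t_j)\to0$ and $\Xi$ is eventually nondecreasing, $\Xi\le0$ for large $t$.

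The function $H$ is a fixed linear combination of finitely many $h_j$. By (11) and Fact 5,
$$0<\psi\le\Psi\le4M_1(g+H)\le M_2\,\psi\,(p+\sqrt p).$$
Thus $p$ is bounded away from zero. Then $\dot\Xi\ge2p$ forces $\Xi\to\infty$, contradicting $\Xi\le0$. ∎

## 6 Global convergence

For $\eta>0$, gradient descent is the iteration $K^{j+1}=K^j-\eta\nabla f(K^j)$. For $\eta=0$, the term will mean the gradient flow.

**Theorem 1.** *Suppose that the data are nondegenerate. For all $f_0>0$ and $\rho_0\in(0,1)$, there is $c>0$ with the following property. Let $K^0$ be a controller of order $n$ with $\rho(K^0)\le\rho_0$ and $f(K^0)\le f_0$. Let $\eta\in[0,c]$, and suppose that*
$$2\eta f(K^0)\,I\prec\mu(K^0)\preceq cI .$$
*Then gradient descent from $K^0$ stays in a compact set of stabilizing controllers, and converges at a linear rate to a global minimizer of $f$.*

*Proof.* By Lemma 2, there is $R_0$ such that $|K|\le R_0$ for every stabilizing $K$ with $f(K)\le f_0$ and $\|\mu(K)\|_{\rm op}\le1$. Let $U$ be the set of stabilizing $K$ with $|K|<R_0+1$, and let $\ell$ be as in (1). For integers $i\geq2$ with $1-1/i>\rho_0$, consider the compact set
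$$\mathcal K_i=\{K:\ \rho(K)\le1-1/i,\ \ f(K)\le f_0,\ \ |K|\le R_0\}\subseteq U .$$
Choose $c_i>0$ with $(1+2f_0)c_i\le1/i$, and so small that for $K\in\mathcal K_i$ and $0\le t\le c_i$, the point $K'=K-t\nabla f(K)$ lies in $U$ and satisfies
$$|\nabla f(K')-\nabla f(K)|\le|\nabla f(K)|/i.\tag{14}$$

*Step 1: basic estimates.* Run gradient descent with $\eta\le c_i$, from a point with $\rho\le\rho_0$, $f\le f_0$ and $\|\mu\|_{\rm op}\le c_i$. If $\eta>0$, join the iterates by segments. Up to the first iterate outside $\mathcal K_i$, (14) gives
$$f(K^{j+1})\le f(K^j)-\tfrac\eta2|\nabla f(K^j)|^2.\tag{15}$$
By Lemma 1, every point $K$ of this path satisfies
$$\|\mu(K)-\mu(K^0)\|_{\rm op}\le\eta^2\sum_j|\nabla f(K^j)|^2\le2\eta f(K^0).\tag{16}$$
For the flow, $\mu$ is constant. In both cases $\|\mu\|_{\rm op}\le1/i$ along the path, so it can leave $\mathcal K_i$ only by reaching $\rho>1-1/i$.

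The cost decreases strictly along the path until it becomes stationary. Parametrize the path by the value $s=f$. By (14) and (1), its speed is at most $3/|\nabla f|\le3\ell(s)$ for almost every $s$.

*Step 2: for some $i$, no such path leaves $\mathcal K_i$.* Suppose otherwise. For each $i$, take a path stopped at a point with $\rho>1-1/i$. Parametrize it by the value of $f$, and extend it by constants to a curve $\gamma_i$ on $[0,f_0]$.

These curves are bounded and $|\gamma_i'|\le3\ell$, so a subsequence converges uniformly to a continuous curve $\gamma$. It satisfies
$$\mu(\gamma)=0,\qquad \rho(\gamma(f_0))\le\rho_0,\qquad \rho(\gamma(0))=1 .$$
Let $s_1$ be the largest $s$ with $\rho(\gamma(s))=1$. We may assume that the ranges of $f$ along the stopped paths converge to an interval $[s^-,s^+]$. The curve $\gamma$ is constant on either side of this interval, so $s^-\le s_1<s^+$. Moreover, $f(\gamma(s))=s$ for $s\in(s_1,s^+)$.

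By (1), there is $s_2\in(s_1,s^+)$ such that $\nabla f(\gamma(s))\ne0$ on $(s_1,s_2]$. By (14), on compact subintervals of $(s_1,s_2]$, the derivatives $\gamma_i'$ converge uniformly to $\nabla f(\gamma)/|\nabla f(\gamma)|^2$. So, as $s$ decreases from $s_2$ to $s_1$, the curve $\gamma$ is a reparametrized balanced gradient trajectory. It converges to $\gamma(s_1)$, which is not stabilizing. This contradicts Proposition 3.

*Step 3: convergence.* Fix $i$ as in Step 2, and let $c=c_i$. Under the assumptions of the theorem, gradient descent stays in $\mathcal K_i$, and its path has length at most $3\int_0^{f_0}\ell$. It thus converges to a stabilizing controller $K^\infty$. This is a critical point, by (15) or its continuous counterpart. By (16),
$$\mu(K^\infty)\succeq\mu(K^0)-2\eta f(K^0)I\succ0 .$$
By Fact 2, $K^\infty$ is controllable. By Proposition 1, it is a global minimizer.

*Step 4: rate.* Since $a^*$ and $b^*$ are coprime,
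$$N=a^*(b-b^*)-(a-a^*)b^*$$
is an injective linear function of $(a-a^*,b-b^*)$. Hence the polynomials of $K^\infty$ are $(a^*,b^*)$. Moreover, $\|N/\chi\|^2$ has a positive definite Hessian there, as a function of $(a,b)$.

The map $K\mapsto(a,b)$ is a submersion at $K^\infty$, so $|\nabla f|^2\ge\theta f$ near $K^\infty$ for some $\theta>0$. By (15), $f(K^j)$ tends to zero linearly. So do the increments $|K^{j+1}-K^j|\le\sqrt{2\eta f(K^j)}$, and therefore so does $|K^j-K^\infty|$. For the flow, the same inequality gives exponential convergence. ∎

The condition on the imbalance does not restrict the initial transfer function.

**Corollary 1.** *Consider an instance of Example 1, 2 or 3 in the open dense set of full measure given by Proposition 2. Take any stabilizing controller of order at most $n$. For every $c>0$, its transfer function has a stabilizing realization $K^0$ of order $n$ with $\mu(K^0)=cI$, which can be obtained without knowledge of the data. For all sufficiently small $c$, gradient descent from this realization converges linearly to a global minimizer, for every step size*
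$$0\le\eta\le\frac{c}{1+2f(K^0)} .$$

*Proof.* Let $a,b$ be the polynomials of the controller and $r$ its order. Realize $(z^{n-r}a,z^{n-r}b)$ in controllable canonical form, and apply Fact 3. The resulting values of $f$ and $\rho$ do not depend on $c$. Hence Theorem 1 applies when $c$ is small. ∎

**Example 4 (An explicit initialization).** Suppose that $A$ is stable, as it always is in Examples 2 and 3. With $e_1,\dots,e_n$ the standard basis, take
$$A_K=\sqrt c\,\sum_{i=1}^{n-1}\sqrt{n-i}\;e_{i+1}e_i^T,\qquad B_K=\sqrt{nc}\;e_1,\qquad C_K=0 .$$
This controller is stabilizing, has zero transfer function, and satisfies $\mu(K)=cI$. For small $c$ and $\eta$ as in Corollary 1, gradient descent from this point recovers a generic stable system of order $n$. No positivity condition on its denominator is needed.

**Example 5 (The imbalance cannot be zero).** In Example 3, let the target be $1/z$. The data are nondegenerate, and
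$$f(K)=\frac{(B_KC_K)^2}{1-A_K^2}-2B_KC_K+1 .$$
The balanced set $\{B_K=-C_K\}$ is invariant under gradient descent. On this set $f\ge1$, whereas $\min f=0$.

With several inputs and outputs, Lemma 1 and Fact 2 remain true. However, $\nu$ becomes a matrix that may be singular, and the proofs of Proposition 1 and Lemma 6 no longer apply. We leave that case open.

## 7 Appendix

*Proof of Fact 1.* The formula for $\det(z-\mathcal A)$ follows by taking a Schur complement. For $K=K^*$, the closed loop is block triangular in the variables $(x,x-\xi)$, which gives $\chi^*=\chi_c\chi_f$.

The function $E_K$ maps $e$ to $u-Fx$ in the system
$$zx=Ax+Bu+Le,\qquad y=Cx+e,\qquad au=by .$$
Eliminating $x$ gives $\alpha y=\beta u+\chi_fe$. Hence $y=a\chi_fe/\chi$ and $u=b\chi_fe/\chi$. Also $x=(z-A+LC)^{-1}(Bu+Ly)$. The rank-one update formulas for determinants and inverses give
$$1-F(z-A+LC)^{-1}B=\frac{a^*}{\chi_f},\qquad F(z-A+LC)^{-1}L=\frac{b^*}{\chi_f}.$$
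Thus $u-Fx=(a^*u-b^*y)/\chi_f=Ne/\chi$.

Finally, a controllable triple is similar to its controllable canonical form. In that form, the coefficients of $a$ and $b$ are, up to sign, entries of the triple. ∎

*Proof of Fact 2.* Choose orthonormal coordinates whose first block spans the reachable subspace. Then $A_{21}=0$ and $B_2=0$. The lower right block of $\mu(K)$ has trace $-|A_{12}|^2-|C_2|^2$.

If $\mu(K)\succ0$, this block must be empty. If $\mu(K)=0$, then $A_{12}=0$ and $C_2=0$. So $K$ is the orthogonal sum of a controllable balanced triple and a triple $(D,0,0)$ with $D$ normal. Applying the same argument to the adjoint of the first summand removes its unobservable part. ∎

*Proof of Fact 3.* Let $\mathcal M(K)$ be the controllability matrix, which is square and invertible. Then $T=\mathcal M(T\cdot K)\mathcal M(K)^{-1}$. So $|T|$ and $|\det T|$ are bounded by polynomials in $|T\cdot K|$.

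On a sublevel set of the objective, $|T\cdot K|$ and $|T|$ are therefore bounded, and $|\det T|$ is bounded away from zero. Hence a minimizer $T$ exists. Replace $T$ by $e^{tS}T$ with $S$ symmetric, and differentiate at $t=0$. This gives $\langle\mu(T\cdot K),S\rangle=c\operatorname{tr}S$. ∎

*Proof of Fact 5.* Restricting to the reachable subspace preserves the $h_j$ and does not increase $\psi$. We may then choose coordinates in which the controllability Gramian is $I$, so that $A_\circ A_\circ^T+B_\circ B_\circ^T=I$. Then $\|A_\circ\|_{\rm op}\le1$, $|C_\circ|^2=g$, and
$$|B_\circ|^2=\operatorname{tr}(I-A_\circ A_\circ^T)\le-\log\det(A_\circ A_\circ^T)\le2\psi .$$
The observability Gramian $\mathcal O$ satisfies $\operatorname{tr}\mathcal O=\sum_{j,l\geq0}h_{j+l}^2=p$. Thus $g=B_\circ^T\mathcal OB_\circ\le2\psi p$, and $|h_j|\le|C_\circ||B_\circ|\le2\psi\sqrt p$. ∎
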